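\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Part}[1]{\bigskip\bigskip\noindent{\large\bfseries #1}\par\nopagebreak}

\title{Entropy of embedded spheres and touching balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract:} Ketover and Zhou used min-max theory to show that no embedded
two-sphere in $\R^3$ has smaller entropy than the round one. We give a short proof
in which every surface is smooth. The main point is that a plane through the
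origin cuts a self-shrinker into pieces of Gaussian area at least $1/2$ each. This
follows from one Jacobian computation for the balls that touch both the plane and
the shrinker. A non-flat shrinker of genus zero whose mean curvature vanishes
somewhere is cut by a tangent plane into at least three pieces, and $3/2$ exceeds
the entropy $4/e$ of the round sphere. The shrinker we need comes from a direct
blow-up of the classical mean curvature flow. No varifolds, weak flows or
area-minimizing surfaces are used, nor is the classification of genus zero
shrinkers.
\end{quote}

\section{Introduction}

The sharp entropy bound for embedded spheres can be traced back to the following
question:

\medskip
\noindent\emph{If a self-shrinker is cut by a plane through the origin, how small
can one of the pieces be?}
\medskip

\noindent We show that no piece has less Gaussian area than a half-plane, and we
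deduce the entropy bound from this. We begin with the definitions.

For a surface $\Sigma\subset\R^3$, a center $y\in\R^3$ and a scale $\tau>0$, put
\begin{equation}
F_{y,\tau}(\Sigma)=\frac{1}{4\pi\tau}\int_\Sigma e^{-|x-y|^2/4\tau}.
\end{equation}
The \emph{Gaussian area} is $F=F_{0,1}$, and the \emph{entropy} of
Colding-Minicozzi \cite{CM} is
\begin{equation}
\lambda(\Sigma)=\sup_{y,\tau}F_{y,\tau}(\Sigma).
\end{equation}
Given a unit normal $\nu$, the principal curvatures $\kappa_1,\kappa_2$ are the
eigenvalues of $d\nu$, and $H=\kappa_1+\kappa_2$. A \emph{self-shrinker} is a
surface on which
\begin{equation}\label{shrinker}
H=\tfrac12\ip{x}{\nu}.
\end{equation}
This condition does not depend on the choice of $\nu$. Round spheres have entropy
$\lambda(\Sph^2)=4/e\approx1.47$ (see \cite{St} and \cite[\S 7.2]{CM}).
Colding-Ilmanen-Minicozzi-White proved that this is the least entropy of a closed
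self-shrinker, and they proposed:

\begin{conjecture}[\cite{CIMW}]\label{conj}
Every closed embedded surface in $\R^3$ has entropy at least $\lambda(\Sph^2)$.
\end{conjecture}

Bernstein-Wang \cite{BW} proved the conjecture by following a weak mean curvature
flow to its extinction time. A second proof is in \cite{BW2}; see \cite{Zhu,HW} for
higher dimensions and \cite{Wa} for shrinking spheres in higher codimension.
Ketover-Zhou \cite{KZ} obtained the case of spheres from a min-max theory for $F$
and Brendle's classification \cite{Br} of genus zero shrinkers. We give a new proof
of their main theorem, together with its equality case.

\begin{theorem}\label{main}
If $\Sigma\subset\R^3$ is a smoothly embedded two-sphere, then
$$\lambda(\Sigma)\geq\lambda(\Sph^2),$$
with equality only if $\Sigma$ is round.
\end{theorem}

\begin{remark}
The shortest earlier route to Theorem \ref{main} that we know is to blow up the
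mean curvature flow at its first singularity and quote two theorems. The first is
Ilmanen's regularity theorem for tangent flows \cite{Il}, which rests on Brakke
flows and varifold regularity. The second is Brendle's classification, which rests
on solving Plateau problems in the Gaussian metric and on the compactness theory of
stable surfaces. We keep this outline but use neither theorem. Apart from textbook
facts, we quote only the classical theory of the smooth flow (\S\ref{prelim}), the
classification of mean convex shrinkers, and Osserman's theorem on total curvature.
Unlike \cite{BW}, our argument does not treat surfaces of positive genus.
\end{remark}

\begin{remark}
Cutting a shrinker along a tangent plane through the origin, and counting the
pieces by means of two crossing loops, is Brendle's idea \cite{Br}. It was inspired
by the two-piece property of Ros \cite{Ros}. What we add is the area bound for each
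piece, Lemma \ref{half}, and its proof. Naff-Zhu \cite{NZ1} discuss the analogous
bound in a hemisphere and sketch an argument by area minimization; in \cite{NZ2}
they prove intersection properties in half-spaces. Our proof estimates a Jacobian
on a contact set, as in the Heintze-Karcher inequality \cite{HK} and the
Alexandrov-Bakelman-Pucci method (compare \cite{Br2}). The map to which we apply it
is the hyperbolic Gauss map \cite{Ep}.
\end{remark}

Here is the argument in outline. If $\lambda(\Sigma)<3/2$, the flow of $\Sigma$
produces a non-flat shrinker $S$ of genus zero with $F(S)\le\lambda(\Sigma)$. At a
zero of $H$, the tangent plane of $S$ would pass through the origin and would cut
$S$ into at least three pieces, forcing $F(S)\ge3/2$. So $H$ has a sign, and $S$ is
a round sphere or a cylinder. The cylinder is excluded because its Gaussian area
exceeds $3/2$.

All surfaces are smooth, and they have no boundary unless we say otherwise. A
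surface has \emph{genus zero} if any two loops in it have intersection number zero
mod $2$.

Section \ref{tools} states the blow-up theorem. Part I (\S\ref{balls} and
\S\ref{nodal}) derives Theorem \ref{main} from it. Part II (\S\ref{prelim} to
\S\ref{blowupproof}) proves the blow-up theorem.

\section{Blow-up for mean curvature flow}\label{tools}

The following statement, proved in Part II, is all that we need from the flow.

\begin{theorem}\label{blowup}
Let $\Sigma\subset\R^3$ be an embedded two-sphere with $\lambda(\Sigma)<2$. There is
a properly embedded self-shrinker $S$, of genus zero and with at most quadratic
area growth, such that
$$1<F(S)\le\lambda(\Sigma).$$
If $F(S)=\lambda(\Sigma)$, then $\Sigma$ is itself a self-shrinker after a
translation and a dilation.
\end{theorem}

This is known: it follows from \cite{Il} and the local regularity theorem, and a
reader content to quote those results needs only Part I. The purpose of Part II is
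to prove it without leaving the class of smooth surfaces.

We also use the classification of mean convex shrinkers, due to Huisken \cite{Hu2}
in the closed case and, in the generality below, to Colding-Minicozzi.

\begin{theorem}[{\cite[Theorem 0.17]{CM}}]\label{meanconvex}
A connected, complete, embedded self-shrinker in $\R^3$ with polynomial area growth
and $H\ge0$ is a plane through the origin, the sphere of radius $2$ about the
origin, or a cylinder of radius $\sqrt2$ about a line through the origin.
\end{theorem}

The Gaussian areas of these three surfaces are $1$, $4/e$ and $\sqrt{2\pi/e}$, and
\begin{equation}\label{numbers}
1<\frac4e<\frac32<\sqrt{\frac{2\pi}{e}}.
\end{equation}
Finally, \eqref{shrinker} is an elliptic equation with analytic coefficients for
local graphs, so self-shrinkers are real analytic \cite{Mo}.

\Part{Part I: Entropy bound}

\section{Touching balls}\label{balls}

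\begin{lemma}[Half-Space Lemma]\label{half}
Let $S$ be a connected, properly embedded self-shrinker, and let $P\ne S$ be a plane
through the origin. Every component $D$ of $S\setminus P$ satisfies
$$F(D)\ge\tfrac12 .$$
\end{lemma}

\begin{proof}
Choose coordinates with $P=\{x_3=0\}$ and $D\subset\{x_3>0\}$. Let $\hat D$ be the
set of pairs $(x,\nu)$, where $x\in D$ and $\nu\neq e_3$ is a unit normal at $x$.
It is an open subset of a double cover of $D$. On $\hat D$ define
$$r=\frac{x_3}{1-\nu_3}>0,\qquad G=x+r(\nu-e_3)\in P.$$
The ball of radius $r$ centered at
\begin{equation}\label{center}
x+r\nu=G+re_3
\end{equation}
is tangent to $D$ at $x$ and to $P$ at $G$. Let $\mathcal C\subset\hat D$ be the set
where $1+r\kappa_1\ge0$ and $1+r\kappa_2\ge0$.

\smallskip
\emph{The image $G(\mathcal C)$ contains almost all of $P$.} The analytic function
$x_3$ does not vanish identically on $S$, so $S\cap P$ has zero area. Fix
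$y\in P\setminus S$. The function $z\mapsto z_3/|z-y|^2$ is continuous on
$\overline D$, vanishes on $\overline D\setminus D\subset P$, and tends to zero at
infinity. It therefore has a positive maximum, say $1/(2\varrho)$, at some
$x\in D$. Equivalently,
$$|z-(y+\varrho e_3)|\ge\varrho\quad\text{for all }z\in D,\qquad
\text{with equality at }z=x.$$
The first derivative test gives $y+\varrho e_3=x+\varrho\nu$ for a unit normal
$\nu$ at $x$, and the second gives $1+\varrho\kappa_i\ge0$. Taking third
coordinates, we find $\nu\ne e_3$ and $\varrho=r$. Thus $(x,\nu)\in\mathcal C$ and
$G(x,\nu)=y$.

\smallskip
\emph{On $\mathcal C$, the map $G$ does not increase Gaussian area.} Let $v_1,v_2$
be orthonormal principal directions at $x$. Then
$$dG(v_i)=(1+r\kappa_i)v_i+dr(v_i)(\nu-e_3).$$
Let $\mathcal R$ be the reflection that exchanges $\nu$ and $e_3$. It maps $T_xD$
isometrically onto $P$, and it moves each vector by a multiple of $\nu-e_3$. So
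$dG(v_i)$ and $(1+r\kappa_i)\mathcal Rv_i$ both lie in $P$ and differ by a multiple
of $\nu-e_3$. Since $\nu-e_3\notin P$, they are equal. On $\mathcal C$ the Jacobian
therefore satisfies
$$JG=(1+r\kappa_1)(1+r\kappa_2)\le e^{r\kappa_1}e^{r\kappa_2}=e^{rH}.$$
On the other hand, squaring \eqref{center} and using \eqref{shrinker} gives
$$|G|^2=|x|^2+2r\ip{x}{\nu}=|x|^2+4rH.$$
Hence $e^{-|G|^2/4}JG\le e^{-|x|^2/4}$ on $\mathcal C$.

\smallskip
Each point of $D$ has two unit normals, so a change of variables yields
\begin{equation*}
4\pi=\int_Pe^{-|y|^2/4}\le\int_{\mathcal C}e^{-|G|^2/4}JG
\le2\int_De^{-|x|^2/4}=8\pi F(D).\qedhere
\end{equation*}
\end{proof}

\begin{remark}
The constant is sharp. If $S$ is another plane through the origin, then $D$ is a
half-plane, and the two branches of $G$ fold it isometrically onto the two halves
of $P$.
\end{remark}

\section{Nodal argument: Proof of the Main Theorem}\label{nodal}

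The theorem reduces to the following proposition.

\begin{proposition}\label{nozero}
Let $S$ be a connected, properly embedded self-shrinker of genus zero that is not a
plane. If $F(S)<3/2$, then $H$ has no zeros on $S$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{numbers} we may assume $\lambda(\Sigma)<3/2$. Let $S$ be given by Theorem
\ref{blowup}. A planar component of $S$ passes through the origin and has $F=1$,
and there is at most one such component because $S$ is embedded. Since $F(S)>1$,
some component $S'$ is not a plane. By Proposition \ref{nozero}, $S'$ has a unit
normal for which $H>0$. By Theorem \ref{meanconvex} and \eqref{numbers}, $S'$ is
the sphere of radius $2$. Therefore
$$\lambda(\Sigma)\ge F(S)\ge F(S')=\frac4e=\lambda(\Sph^2).$$
If equality holds, then Theorem \ref{blowup} shows that $\Sigma$ is a translated
and dilated self-shrinker. The argument just given for $S'$ applies to this
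shrinker and shows that it is round.
\end{proof}

\subsection{Proof of Proposition \ref{nozero}}

Suppose that $H(p)=0$. By \eqref{shrinker}, the tangent plane $P$ at $p$ passes
through the origin, and we may take $P=\{x_3=0\}$. Near $p$, write $S$ as the graph
of an analytic function $u(z)$ over $P$, with the coordinate $z$ centered at $p$.
Since $S$ is connected and is not a plane, $u\not\equiv0$. Thus
$$u(z)=q(z)+O(|z|^{k+1}),$$
where $q\ne0$ is a homogeneous polynomial of degree $k\ge2$. The identity
$\Delta_Sx=-H\nu$ and \eqref{shrinker} give
$$\Delta_Sx_3=\tfrac12\ip{x}{\nabla_Sx_3}-\tfrac12x_3 .$$
The left side is $\Delta q+O(|z|^{k-1})$ and the right side is $O(|z|^{k-1})$. So
$q$ is harmonic, and in suitable polar coordinates $q=c|z|^k\cos k\vartheta$ with
$c>0$. The rays $\vartheta=0,\pi/k,2\pi/k,3\pi/k$ give four short arcs in $S$
issuing from $p$. In cyclic order, $x_3$ has the signs $+,-,+,-$ on them.

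Suppose that $S\cap\{x_3>0\}$ and $S\cap\{x_3<0\}$ were both connected. We could
then close up the two positive arcs by a path in the first set, and the two negative
arcs by a path in the second. The resulting loops would meet only at $p$ and would
cross there. This is impossible in genus zero.

So $S\setminus P$ has at least three components, and Lemma \ref{half} gives
$F(S)\ge3/2$, a contradiction.\qed

\Part{Part II: Smooth blow-up}

\section{Preliminaries}\label{prelim}

\subsection{Notation}

We write $A$ for the second fundamental form, $|\cdot|$ for length or area, and
$$Q_r(y,s)=B_r(y)\times(s-r^2,s).$$
For a mean curvature flow $\Sigma_t$ and a point $X=(y,s)$, let
$\Theta(X,\tau)=F_{y,\tau}(\Sigma_{s-\tau})$. Taking $\tau=r^2$ in the definition
of entropy shows that every surface $M$ satisfies
\begin{equation}\label{area}
|M\cap B_r(y)|\le17\lambda(M)\,r^2 .
\end{equation}
In particular, under an entropy bound the tails of the Gaussian integrals are
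uniformly small.

\subsection{Classical facts about the flow}

The following hold for smooth flows of closed embedded surfaces; the book \cite{Ec}
is a general reference.

\begin{itemize}
\item[(F1)] \emph{Existence} \cite{Hu1}. A closed embedded surface flows smoothly,
and stays embedded, on a finite maximal time interval. The curvature $|A|$ is
unbounded on this interval.

\item[(F2)] \emph{Monotonicity} \cite{Hu2}. For $t<s$,
$$\frac{d}{dt}F_{y,s-t}(\Sigma_t)=-\int_{\Sigma_t}
\Big(H-\frac{\ip{x-y}{\nu}}{2(s-t)}\Big)^2\,
\frac{e^{-|x-y|^2/4(s-t)}}{4\pi(s-t)}.$$
Hence $\Theta(X,\tau)$ is nondecreasing in $\tau$, and $\lambda(\Sigma_t)$ is
nonincreasing in $t$.

\item[(F3)] \emph{Local regularity for smooth flows} \cite{Wh}, \cite[Chapter 5]{Ec}.
There are universal constants $\epsilon_0>0$ and $C_0\ge2$ with the following
property. If the flow is defined on $[s-2r^2,s)$ and
$\Theta(X,r^2)\le1+\epsilon_0$ for all $X\in Q_r(y,s)$, then $|A|\le C_0/r$ in
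$Q_{r/2}(y,s)$.

\item[(F4)] \emph{Interior estimates} \cite{EH}. A bound for $|A|$ in $Q_r(y,s)$
gives bounds for all $|\nabla^mA|$ in $Q_{r/2}(y,s)$.
\end{itemize}

\subsection{Limits}\label{limits}

Let $M_j$ be embedded spheres with $\lambda(M_j)\le\Lambda<2$, and suppose that each
$|\nabla^mA|$ is bounded on compact sets, uniformly in $j$. By \eqref{area} and the
Arzel\`a-Ascoli theorem, a subsequence converges smoothly on compact sets to a
properly immersed surface $M$, possibly empty. By \eqref{area} again,
$F_{y,\tau}(M_j)\to F_{y,\tau}(M)$ locally uniformly in $y$, where $M$ is counted
with multiplicity. Thus $\lambda(M)\le\Lambda$. Two sheets through one point would
give $\lambda(M)\ge2$, so $M$ is embedded and has multiplicity one. Each compact
piece of $M$ then embeds in $M_j$ for large $j$, so $M$ has genus zero.

\section{Minimal surfaces of small entropy}

The following fact is classical, and we include its short proof.

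\begin{lemma}\label{minimal}
A nonempty, properly embedded minimal surface $N\subset\R^3$ of genus zero with
$\lambda(N)<2$ is a plane.
\end{lemma}

\begin{proof}
By the monotonicity formula for minimal surfaces, $|N\cap B_R(p)|/\pi R^2$
increases to a limit $\theta$ that does not depend on $p$. Moreover
$\theta=\lim_{\tau\to\infty}F_{0,\tau}(N)<2$.

Let $E\subset N$ be a closed unbounded region with compact, possibly empty,
boundary, and let $p\in E\setminus\partial E$. The vector field
$W=(|x-p|^{-2}-R^{-2})(x-p)$ vanishes on $\partial B_R(p)$ and satisfies
$\operatorname{div}_NW\ge-2/R^2$. Apply the divergence theorem on
$E\cap B_R(p)\setminus B_\delta(p)$ and let $\delta\to0$. This gives
$$\frac{|E\cap B_R(p)|}{\pi R^2}\ge
1-\frac{|\partial E|}{2\pi\operatorname{dist}(p,\partial E)}.$$
Letting $R\to\infty$ and then $p\to\infty$, we see that $E$ contributes at least $1$
to $\theta$. So $N$ cannot contain two such regions with disjoint interiors.

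Since $N$ has no compact components, it is therefore connected. A simple closed
curve in $N$ separates it, because the genus is zero. One side must be compact, and
that side is a disk. Hence $N$ is simply connected.

As $K\le0$, the exponential map at $p\in N$ is a diffeomorphism. By Gauss-Bonnet,
the area $a(R)$ of the geodesic disk $D_R$ about $p$ satisfies
$a''(R)=2\pi+\int_{D_R}|K|$. Also $a(R)\le|N\cap B_R(p)|\le\theta\pi R^2$, so
$$\int_N|K|\le2\pi(\theta-1)<2\pi .$$
By Osserman's theorem \cite[\S9]{Os}, the total curvature of a complete orientable
minimal surface in $\R^3$ is either infinite or an integer multiple of $4\pi$. Thus
$K\equiv0$, and $N$ is a plane.
\end{proof}

\section{Proof of the blow-up theorem}\label{blowupproof}

Run the flow from $\Sigma$. By (F1), after translating in space and time, it is
defined on $[-T,0)$ and $|A|$ is unbounded in every $Q_r(0,0)$. Every time slice is
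a sphere of entropy at most $\lambda(\Sigma)<2$. By (F2), the function
$$f(\tau)=F_{0,\tau}(\Sigma_{-\tau}),\qquad 0<\tau\le T,$$
is nondecreasing. We claim that
\begin{equation}\label{gap}
1+\epsilon_0\le f(\tau)\le\lambda(\Sigma).
\end{equation}
The upper bound is clear. If $f(\tau)<1+\epsilon_0$, then by continuity
$F_{y,\tau+s}(\Sigma_{-\tau})<1+\epsilon_0$ for all $(y,s)$ near $(0,0)$. By (F2),
the hypothesis of (F3) then holds in $Q_r(0,0)$ for small $r$. This bounds $|A|$
near $(0,0)$, a contradiction.

\subsection{Choice of times}

Following \cite{Il}, we look at times when the integrand in (F2) is small. We
choose them so that it is also small on average over every short preceding
interval.

For each $j$, the function $f(\tau)-\frac1j\log\tau$ tends to $+\infty$ as
$\tau\to0$. So there is $\tau_j<T/2j$ at which it attains its maximum over
$[\tau_j,T]$. Then $f((1+h)\tau_j)-f(\tau_j)\le h/j$ for $0<h\le1$. For the
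rescaled flows $\Sigma^j_t=\tau_j^{-1/2}\Sigma_{\tau_jt}$, this says by (F2) that
\begin{equation}\label{good}
\frac1h\int_{-1-h}^{-1}\int_{\Sigma^j_t}
\Big(H-\frac{\ip{x}{\nu}}{2|t|}\Big)^2\frac{e^{-|x|^2/4|t|}}{4\pi|t|}\,dt
\le\frac1j\qquad(0<h\le1).
\end{equation}
Together with \eqref{area}, this gives, for $|y|\le R+1$ and $0<h,\varrho\le1$,
\begin{equation}\label{smallH}
\frac1h\int_{-1-h}^{-1}\int_{\Sigma^j_t\cap B_\varrho(y)}H^2\,dt
\le C(R)\Big(\frac1j+\varrho^2\Big).
\end{equation}

\subsection{Curvature estimate}

Let $r_j(y)$ be the largest $r\in(0,1]$ such that the flow $\Sigma^j_t$ satisfies
$|A|\le1/r$ in $Q_r(y,-1)$. The function $r_j$ is positive and $1$-Lipschitz.

\begin{lemma}\label{curv}
For every $R$, we have $\inf_j\min_{|y|\le R}r_j(y)>0$.
\end{lemma}

\begin{proof}
Suppose not. We use the standard point-picking argument. Let $y_j$ maximize
$(R+1-|y|)/r_j(y)$ over $|y|\le R+1$, and call the maximum $2L_j$. Along a
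subsequence, $L_j\to\infty$ and $\varrho_j:=r_j(y_j)\to0$. By maximality,
$r_j\ge\varrho_j/2$ on $B_{L_j\varrho_j}(y_j)$. So the flows
$$N^j_t=\varrho_j^{-1}\big(\Sigma^j_{-1+\varrho_j^2t}-y_j\big)$$
satisfy $|A|\le2$ in $B_{L_j}(0)\times(-\frac14,0)$. The integral of $H^2$ over a
surface is scale invariant. Hence \eqref{smallH} gives, for each fixed $L$,
\begin{equation}\label{static}
\sup_{0<h\le L}\ \frac1h\int_{-h}^0\int_{N^j_t\cap B_L(0)}H^2\,dt\longrightarrow0 .
\end{equation}
By (F4) and \S\ref{limits}, a subsequence of $N^j_0$ converges smoothly to a
properly embedded surface $N$ of genus zero with $\lambda(N)<2$. Letting $h\to0$ in
\eqref{static} shows that $N$ is minimal. By Lemma \ref{minimal} it is a plane or is
empty, so $\lambda(N)\le1$.

Next we show that the flows barely move. For $\varphi\in C^1_c(\R^3)$,
$$\frac{d}{dt}\int_{N^j_t}\varphi
=-\int_{N^j_t}\big(\varphi H^2+H\ip{\nabla\varphi}{\nu}\big).$$
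By \eqref{static}, \eqref{area} and the Cauchy-Schwarz inequality, the right side
tends to zero in $L^1$ on every bounded interval of negative times. Put
$\ell=2C_0$, and take for $\varphi$ the integrand of $F_{y,\ell^2}$ times a large
cutoff. The error due to the cutoff is uniformly small by \eqref{area}. We obtain
$$F_{y,\ell^2}(N^j_t)=F_{y,\ell^2}(N^j_0)+o(1)=F_{y,\ell^2}(N)+o(1)\le1+o(1),$$
uniformly for $|y|\le\ell$ and $-2\ell^2\le t\le0$.

For large $j$, therefore, (F3) applies to $N^j_t$ in $Q_\ell(0,0)$. It gives
$|A|\le1/2$ in $Q_{\ell/2}(0,0)\supset Q_2(0,0)$. Scaling back, we find
$r_j(y_j)\ge2\varrho_j$, which contradicts the definition of $\varrho_j$.
\end{proof}

\subsection{The limit}

By Lemma \ref{curv}, (F4) and \S\ref{limits}, a subsequence of $\Sigma^j_{-1}$
converges smoothly to a properly embedded surface $S$ of genus zero with
$\lambda(S)\le\lambda(\Sigma)$. It has at most quadratic area growth by
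\eqref{area}. Letting $h\to0$ and then $j\to\infty$ in \eqref{good} shows that $S$
is a self-shrinker. By \eqref{gap},
$$F(S)=\lim_{j\to\infty}f(\tau_j)\in[1+\epsilon_0,\lambda(\Sigma)].$$
If $F(S)=\lambda(\Sigma)$, then $f$ is constant, and (F2) shows that
$T^{-1/2}\Sigma_{-T}$ is a self-shrinker. This proves Theorem \ref{blowup}.\qed

\begin{thebibliography}{CIMW}\small

\bibitem[BW1]{BW} J. Bernstein and L. Wang, A sharp lower bound for the entropy of
closed hypersurfaces up to dimension six, \emph{Invent. Math.} 206 (2016), 601--627.

\bibitem[BW2]{BW2} J. Bernstein and L. Wang, A topological property of
asymptotically conical self-shrinkers of small entropy, \emph{Duke Math. J.} 166
(2017), 403--435.

\bibitem[Br1]{Br} S. Brendle, Embedded self-similar shrinkers of genus $0$,
\emph{Ann. of Math.} 183 (2016), 715--728.

\bibitem[Br2]{Br2} S. Brendle, The isoperimetric inequality for a minimal
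submanifold in Euclidean space, \emph{J. Amer. Math. Soc.} 34 (2021), 595--603.

\bibitem[CIMW]{CIMW} T. H. Colding, T. Ilmanen, W. P. Minicozzi II and B. White, The
round sphere minimizes entropy among closed self-shrinkers, \emph{J. Differential
Geom.} 95 (2013), 53--69.

\bibitem[CM]{CM} T. H. Colding and W. P. Minicozzi II, Generic mean curvature flow
I; generic singularities, \emph{Ann. of Math.} 175 (2012), 755--833.

\bibitem[Ec]{Ec} K. Ecker, \emph{Regularity Theory for Mean Curvature Flow},
Birkh\"auser, 2004.

\bibitem[EH]{EH} K. Ecker and G. Huisken, Interior estimates for hypersurfaces
moving by mean curvature, \emph{Invent. Math.} 105 (1991), 547--569.

\bibitem[Ep]{Ep} C. L. Epstein, The hyperbolic Gauss map and quasiconformal
reflections, \emph{J. Reine Angew. Math.} 372 (1986), 96--135.

\bibitem[HK]{HK} E. Heintze and H. Karcher, A general comparison theorem with
applications to volume estimates for submanifolds, \emph{Ann. Sci. \'Ecole Norm.
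Sup.} 11 (1978), 451--470.

\bibitem[HW]{HW} O. Hershkovits and B. White, Sharp entropy bounds for
self-shrinkers in mean curvature flow, \emph{Geom. Topol.} 23 (2019), 1611--1619.

\bibitem[Hu1]{Hu1} G. Huisken, Flow by mean curvature of convex surfaces into
spheres, \emph{J. Differential Geom.} 20 (1984), 237--266.

\bibitem[Hu2]{Hu2} G. Huisken, Asymptotic behavior for singularities of the mean
curvature flow, \emph{J. Differential Geom.} 31 (1990), 285--299.

\bibitem[Il]{Il} T. Ilmanen, Singularities of mean curvature flow of surfaces,
preprint (1995), arXiv:2601.21133.

\bibitem[KZ]{KZ} D. Ketover and X. Zhou, Entropy of closed surfaces and min-max
theory, arXiv:1509.06238.

\bibitem[Mo]{Mo} C. B. Morrey, On the analyticity of the solutions of analytic
non-linear elliptic systems of partial differential equations, I, \emph{Amer. J.
Math.} 80 (1958), 198--218.

\bibitem[NZ1]{NZ1} K. Naff and J. J. Zhu, The prescribed point area estimate for
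minimal submanifolds in constant curvature, arXiv:2206.08302.

\bibitem[NZ2]{NZ2} K. Naff and J. J. Zhu, Half-space intersection properties for
minimal hypersurfaces, arXiv:2401.09669.

\bibitem[Os]{Os} R. Osserman, \emph{A Survey of Minimal Surfaces}, 2nd ed., Dover,
1986.

\bibitem[Ro]{Ros} A. Ros, A two-piece property for compact minimal surfaces in a
three-sphere, \emph{Indiana Univ. Math. J.} 44 (1995), 841--849.

\bibitem[St]{St} A. Stone, A density function and the structure of singularities of
the mean curvature flow, \emph{Calc. Var. Partial Differential Equations} 2 (1994),
443--480.

\bibitem[Wa]{Wa} S. Wang, Entropy rigidity for self-shrinking two-spheres in
arbitrary codimension, arXiv:2612.04083.

\bibitem[Wh]{Wh} B. White, A local regularity theorem for mean curvature flow,
\emph{Ann. of Math.} 161 (2005), 1487--1519.

\bibitem[Zh]{Zhu} J. J. Zhu, On the entropy of closed hypersurfaces and singular
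self-shrinkers, \emph{J. Differential Geom.} 114 (2020), 551--593.

\end{thebibliography}

\end{document}
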